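\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\Id}{\mathrm{Id}}
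\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1: #2}\par\nopagebreak}

\begin{document}

\title{Negativity-preserving transforms by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belton, Guillot, Khare and Putinar classified the entrywise transforms
that send tuples of symmetric matrices with a prescribed number of
negative eigenvalues to matrices with a bounded number of them. We give a
short, self-contained proof of their theorem. A single block matrix shows
that all forward differences of such a transform are positive
semidefinite, and the form of the transform can then be read off from
matrices of sizes one and two. Schoenberg's theorem is not assumed, and is
obtained as a special case. The same method gives the complex
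classification, on polydiscs of any radius.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{S1}

Schoenberg's 1942 study of positive definite functions on spheres has a
memorable consequence for matrices: the only functions that preserve
positivity entrywise in every dimension are those supplied by the Schur
product theorem. We recall it in the form due to Rudin, who dispensed with
continuity. Here $f[A] := \bigl( f(a_{ij}) \bigr)$ for a matrix
$A = (a_{ij})$.

\begin{theorem}[\cite{Schoenberg, Rudin}]\label{Tschoenberg}
A function $f : (-1,1) \to \R$ makes $f[A]$ positive semidefinite for
every positive semidefinite matrix $A$ with entries in $(-1,1)$ if and
only if it is the sum of a power series with non-negative coefficients.
\end{theorem}

Herz \cite{Herz} found the complex counterpart, Horn \cite{Horn} and
Vasudeva \cite{Vasudeva} treated matrices with positive entries, and the
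theory in several variables is due to FitzGerald, Micchelli and Pinkus
\cite{FMP} and, on smaller domains, to Belton, Guillot, Khare and Putinar
\cite{BGKP-hankel}. The survey \cite{Khare} describes these developments;
see \cite{BG} for recent progress in fixed dimension.

In \cite{BGKP}, Belton, Guillot, Khare and Putinar asked what survives
when a bounded number of negative eigenvalues is allowed, before and after
the transform. They found that the variables separate. Those that receive
positive semidefinite matrices behave as in Theorem~\ref{Tschoenberg},
while the others can enter only linearly. Our aim is to derive both kinds
of behavior from one elementary lemma.

\subsection{Transforms with negativity constraints}

Let $n_-(A)$ be the number of negative eigenvalues of the Hermitian matrix
$A$, counted with multiplicity. For a tuple
$\bA = (A^{(1)}, \ldots, A^{(m)})$ of $n \times n$ Hermitian matrices and
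a function $f$ of $m$ variables, put
\[
n_-(\bA) := \bigl( n_-(A^{(1)}), \ldots, n_-(A^{(m)}) \bigr)
\quad \text{and} \quad
f[\bA] := \bigl( f(a^{(1)}_{ij}, \ldots, a^{(m)}_{ij}) \bigr)_{i,j=1}^n.
\]
Throughout, we fix $\rho \in (0,\infty]$, integers $m \geq 1$ and
$l \geq 0$, and a tuple $\bk = (k_1, \ldots, k_m)$ of non-negative
integers. The variables are ordered so that $k_p = 0$ for $p \leq m_0$ and
$k_p \geq 1$ for $p > m_0$, where $0 \leq m_0 \leq m$, and
$k_{\max} := \max\{ 1, k_1, \ldots, k_m \}$. Inequalities between tuples
are coordinatewise, and $\bone_Q$ is $1$ or $0$ according to whether the
statement $Q$ holds or fails.

The main theorem of \cite{BGKP}, called there a Schoenberg-type theorem
with negativity constraints, is as follows.

\begin{utheorem}[\cite{BGKP}]\label{Treal}
Let $I$ be $(-\rho,\rho)$, $(0,\rho)$ or $[0,\rho)$, and let
$f : I^m \to \R$ be any function. Let $\bA$ range over the $m$-tuples of
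real symmetric $n \times n$ matrices with entries in $I$, for all
$n \geq k_{\max}$. The following are equivalent.
\begin{enumerate}
\item If $n_-(\bA) \leq \bk$ then $n_-(f[\bA]) \leq l$.
\item If $n_-(\bA) = \bk$ then $n_-(f[\bA]) \leq l$.
\item There are a function $F : (-\rho,\rho)^{m_0} \to \R$ and constants
$c_p \geq 0$, for $p > m_0$, such that
\begin{enumerate}
\item $f(\bx) = F(x_1, \ldots, x_{m_0}) + \sum_{p > m_0} c_p x_p$ on
$I^m$,
\item $F - F(\bzero)$ is the sum on $I^{m_0}$ of a power series with
non-negative coefficients, and
\item $\bone_{F(\bzero) < 0} + \sum_{p : c_p > 0} k_p \leq l$.
\end{enumerate}
\end{enumerate}
\end{utheorem}

If $m_0 = 0$ then $F$ is simply a constant. The case $\bk = \bzero$,
$l = 0$ is Theorem~\ref{Tschoenberg} in any number of variables, and the
case $m = 1$ contains the one-variable classification of \cite{BGKP}.

The complex version is proved in \cite{BGKP} for $\rho = \infty$. Our
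argument works for every radius.

\begin{utheorem}\label{Tcomplex}
Let $I = \{ z \in \C : |z| < \rho \}$, and let $f : I^m \to \C$ be any
function. Let $\bA$ range over the $m$-tuples of Hermitian $n \times n$
matrices with entries in $I$, for all $n \geq k_{\max}$. The following are
equivalent.
\begin{enumerate}
\item If $n_-(\bA) \leq \bk$ then $f[\bA]$ is Hermitian and
$n_-(f[\bA]) \leq l$.
\item If $n_-(\bA) = \bk$ then $f[\bA]$ is Hermitian and
$n_-(f[\bA]) \leq l$.
\item There are a function $F : I^{m_0} \to \C$ and constants
$c_p, d_p \geq 0$, for $p > m_0$, such that
\begin{enumerate}
\item $f(\bz) = F(z_1, \ldots, z_{m_0}) +
\sum_{p > m_0} ( c_p z_p + d_p \overline{z_p} )$ on $I^m$,
\item $F - F(\bzero)$ is the sum on $I^{m_0}$ of a power series in the
variables and their conjugates, with non-negative coefficients, and
\item $F(\bzero)$ is real and
$\bone_{F(\bzero) < 0} + \sum_{p : c_p > 0} k_p +
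\sum_{p : d_p > 0} k_p \leq l$.
\end{enumerate}
\end{enumerate}
\end{utheorem}

\subsection{The method and its antecedents}

The only earlier proof of these results that we know is that of
\cite{BGKP}. It obtains a power series from the multi-variable Schoenberg
theorem \cite{BGKP-hankel, FMP}, truncates it using the theory of
rank-constrained preservers \cite{GKR}, and excludes non-linear terms with
test matrices built from Sidon sets and Vandermonde vectors. The one-sided
domains then call for further families of test matrices.

We need none of these ingredients. Consider instead the block matrix
\begin{equation}\label{Eblock}
\begin{bmatrix}
A + B & A & \cdots & A \\
A & A + B & \cdots & A \\
\vdots & \vdots & \ddots & \vdots \\
A & A & \cdots & A + B
\end{bmatrix},
\end{equation}
with $l + 2$ block rows and with $B$ positive semidefinite. It has no more
negative eigenvalues than $A$, yet its image under $f[-]$ contains $l + 1$
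copies of $f[A+B] - f[A]$, up to unitary equivalence. This difference is
therefore positive semidefinite, \emph{even when $A$ is not}, and the
argument can be iterated. Differences of all orders give the power series,
and a first difference at an indefinite $2 \times 2$ matrix gives
linearity. Beyond standard linear algebra, including the Schur product
theorem, we use only elementary facts about power series and the identity
theorem for real-analytic functions.

Several of the ideas have been used before. For positivity preservers,
Hiai \cite[Proposition~3.1]{Hiai} doubles the dimension to obtain
monotonicity. Pascoe \cite[Lemma~3.4]{Pascoe} iterates (\ref{Eblock}) with
two block rows, which is the argument of Lemma~\ref{Ldiff} when
$\bk = \bzero$ and $l = 0$. He also obtains regularity at a general point
by placing it in an off-diagonal corner, as we do. Taking $l + 2$ copies of
a block to defeat an eigenvalue bound is the replication trick of
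\cite{BGKP}, where it is applied to direct sums of positive semidefinite
matrices. Our linearity argument is akin to Hiai's observation that
entrywise monotonicity on all symmetric $2 \times 2$ matrices forces a
function to be affine \cite[Proposition~1.2]{Hiai}. The appeal to
Bernstein's theorem is classical \cite{Rudin}, as is the use of Fourier
analysis on the circle in the complex case \cite{Herz}. What we add is the
replication of the \emph{increment} over an indefinite base point, and the
observation that this yields the whole classification.

\subsection{Organization of the paper}

Section~\ref{S2} contains the two matrix lemmas and their analytic
consequence. Theorem~\ref{Treal} is proved in Section~\ref{S3}, for the
three domains together, and Theorem~\ref{Tcomplex} in Section~\ref{S4}.
The form of Bernstein's theorem that we use is proved in
Appendix~\ref{Appendix}.

\subsection{Notation}

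We write $J_n$ for the $n \times n$ matrix of ones, $\Id_n$ for the
identity, $\bone$ for a vector of ones, and $\be_p$ for a standard basis
vector. Multi-indices $\alpha \in \Z_+^m = \{0,1,2,\ldots\}^m$ have their
usual meaning. A tuple of matrices is identified with a matrix whose
entries are vectors; thus $M \be_p$ is the tuple with $M$ in position $p$
and zero matrices elsewhere. A tuple is positive semidefinite if each of
its members is. If $\rho = \infty$ then $\rho - s = \infty$ for all real
$s$.

We use three standard facts \cite[Chapter~4]{HJ} without comment: $n_-$ is
unchanged by invertible congruence, it does not increase on passing to a
principal submatrix, and $n_-(A+B) \leq n_-(A) + n_-(B)$.

\section{Differences of entrywise transforms}\label{S2}

In this section, $I$ is any of the three intervals of Theorem~\ref{Treal}
or the disc of Theorem~\ref{Tcomplex}. The proofs of both theorems rest on
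\begin{itemize}
\item[(a)] a padding construction, which adds negative eigenvalues at
will, and
\item[(b)] the positivity of forward differences.
\end{itemize}

\begin{definition}
A function $f$ on $I^m$ is a \emph{$(\bk,l)$-transform} if $f[\bA]$ is
Hermitian with $n_-(f[\bA]) \leq l$ for every $m$-tuple $\bA$ of Hermitian
matrices of a common size $n \geq 1$, with entries in $I$ and
$n_-(\bA) \leq \bk$.
\end{definition}

We begin with padding. Let
\[
H := \begin{bmatrix} 0 & 1 \\ 1 & 0 \end{bmatrix}
\text{ if $I$ is an interval,} \qquad
H := -\begin{bmatrix} 1 & i \\ -i & 1 \end{bmatrix}
\text{ if $I$ is a disc,}
\]
so that $n_-(H) = 1$. Given $\bj \in \Z_+^m$, divide the diagonal of a
matrix of size $2|\bj|$ into $2 \times 2$ blocks, and allot $j_p$ of them
to each index $p$. Let $E^{(p)}$ have $H$ in the blocks allotted to $p$
and zeros elsewhere. For a tuple $\bA$ of Hermitian $n \times n$ matrices
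and $\epsilon > 0$, define the padded tuple $\wt{\bA}$ by
\begin{equation}\label{Epad}
\wt{A}^{(p)} := T^T \bigl( A^{(p)} \oplus \epsilon E^{(p)} \bigr) T,
\qquad \text{where }
T := \begin{bmatrix} \Id_n & \be_n \bone^T \\ 0 & \Id_{2|\bj|} \end{bmatrix}.
\end{equation}
In words, we append $2|\bj|$ copies of the last row and column of
$A^{(p)}$, and add $\epsilon E^{(p)}$ to the new corner. As $T$ is
invertible, $n_-(\wt{\bA}) = n_-(\bA) + \bj$. If $\bA$ has entries in $I$
then so does $\wt{\bA}$ for small $\epsilon$, because the disc is open
and, for the intervals, each entry increases by $0$ or $\epsilon$.

\begin{lemma}\label{Lpad}
If $f$ satisfies condition \textup{(2)} of Theorem~\ref{Treal} or of
Theorem~\ref{Tcomplex}, then $f$ is a $(\bk,l)$-transform.
\end{lemma}

\begin{proof}
Given $\bA$ with $n_-(\bA) \leq \bk$, pad it with
$\bj := \bk - n_-(\bA)$. Then $n_-(\wt{\bA}) = \bk$, which also forces the
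size to be at least $k_{\max}$. Thus (2) applies to $\wt{\bA}$, and
$f[\bA]$ is a principal submatrix of $f[\wt{\bA}]$.
\end{proof}

Next come the differences. We write
$\Delta_\bB f[\bA] := f[\bA + \bB] - f[\bA]$ and, more generally,
\[
\Delta_{\bB_1} \cdots \Delta_{\bB_r} f[\bA] :=
\sum_{S \subseteq \{1, \ldots, r\}} (-1)^{r - |S|}
f\Bigl[ \bA + \sum_{j \in S} \bB_j \Bigr].
\]
This is \emph{defined} when all the tuples on the right have entries in
$I$.

\begin{lemma}\label{Ldiff}
Let $f$ be a $(\bk,l)$-transform. If $n_-(\bA) \leq \bk$ and the tuples
$\bB_1, \ldots, \bB_r$ are positive semidefinite, where $r \geq 1$, then
$\Delta_{\bB_1} \cdots \Delta_{\bB_r} f[\bA]$ is positive semidefinite
whenever it is defined.
\end{lemma}

\begin{proof}
We use induction on $r$, for all matrix sizes at once. We need only that
differences of order $r - 1$ have at most $l$ negative eigenvalues, and
for $r = 1$ this is the hypothesis on $f$.

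Let $q := l + 2$. Diagonalizing $J_q$ shows that, for any square matrices
$C$ and $D$ of equal size,
\begin{equation}\label{Esplit}
J_q \otimes C + \Id_q \otimes D
\quad \text{is unitarily equivalent to} \quad
(qC + D) \oplus D^{\oplus (l+1)}.
\end{equation}
Set
\[
\bA' := J_q \otimes \bA + \Id_q \otimes \bB_r
\qquad \text{and} \qquad
\bB_j' := J_q \otimes \bB_j \quad (j < r).
\]
Each $\bB_j'$ is positive semidefinite, and (\ref{Esplit}) gives
$n_-(\bA') = n_-(q\bA + \bB_r) \leq \bk$. Hence the matrix
$M := \Delta_{\bB_1'} \cdots \Delta_{\bB_{r-1}'} f[\bA']$, which is
defined, has at most $l$ negative eigenvalues.

Since $f$ acts entrywise, $M$ may be computed block by block. Its
off-diagonal blocks equal
$C := \Delta_{\bB_1} \cdots \Delta_{\bB_{r-1}} f[\bA]$, and its diagonal
blocks equal
\[
\Delta_{\bB_1} \cdots \Delta_{\bB_{r-1}} f[\bA + \bB_r] = C + D,
\qquad \text{where } D := \Delta_{\bB_1} \cdots \Delta_{\bB_r} f[\bA].
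\]
So $M = J_q \otimes C + \Id_q \otimes D$, and (\ref{Esplit}) gives
$(l+1) \, n_-(D) \leq n_-(M) \leq l$. Thus $n_-(D) = 0$.
\end{proof}

Bernstein's theorem turns these inequalities into power series.

\begin{proposition}\label{Pseries}
Let $f$ be a $(\bk,l)$-transform, let $n_-(\bA) \leq \bk$, and let
$\bB_1, \ldots, \bB_d$ be positive semidefinite tuples. Suppose that
$\bA(\bt) := \bA + \sum_{j=1}^d t_j \bB_j$ has entries in $I$ for all
$\bt \in (0,\delta)^d$, where $0 < \delta \leq \infty$.
\begin{enumerate}
\item For each vector $v$, the function
$\bt \mapsto v^* f[\bA(\bt)] v$ is the sum on $(0,\delta)^d$ of a power
series whose coefficients, except possibly the constant term, are
non-negative.
\item Each entry of $f[\bA(\bt)]$ is a real-analytic function of
$\bt \in (0,\delta)^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $n_-(\bA(\bt)) \leq \bk$, and increasing $\bt$ by
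$\bh \in [0,\infty)^d$ adds the positive semidefinite tuple
$\sum_j h_j \bB_j$ to $\bA(\bt)$. By Lemma~\ref{Ldiff}, the function in
(1) has non-negative forward differences of every order $r \geq 1$, so
Theorem~\ref{Tbernstein} applies to it. Part (2) follows by polarization.
\end{proof}

\section{Transforms of real symmetric matrices}\label{S3}

\begin{proof}[Proof of Theorem~\ref{Treal}]
Suppose (3) holds and $n_-(\bA) \leq \bk$. Then
\[
f[\bA] = F(\bzero) J_n +
\bigl( F - F(\bzero) \bigr)[A^{(1)}, \ldots, A^{(m_0)}] +
\sum_{p > m_0} c_p A^{(p)}.
\]
The middle term is positive semidefinite by the Schur product theorem, so
the subadditivity of $n_-$ and (3)(c) give (1). Clearly (1) implies (2).

Now suppose (2) holds. By Lemma~\ref{Lpad}, $f$ is a $(\bk,l)$-transform.
We deduce (3) in four steps.

\step{1}{On $(0,\rho)^m$, the function $f$ is the sum of a power series
$P(\bx) = \sum_\alpha a_\alpha \bx^\alpha$, with $a_\alpha \geq 0$ for
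$\alpha \neq \bzero$.}

This is Proposition~\ref{Pseries}(1) for $1 \times 1$ matrices, with
$\bA = \bzero$ and $\bB_p = \be_p$. In view of the signs of its
coefficients, $P$ converges absolutely on $(-\rho,\rho)^m$.

\step{2}{We have $f = P$ on all of $I^m$.}

There is nothing to prove if $I = (0,\rho)$. If $I = [0,\rho)$ and
$\bx \in I^m$, then Lemma~\ref{Ldiff} for $1 \times 1$ matrices, with
$r = 2$ and $r = 1$, gives
\[
2 f(\bx + \epsilon \bone) - f(\bx + 2 \epsilon \bone) \leq f(\bx) \leq
f(\bx + \epsilon \bone)
\]
for small $\epsilon > 0$. Both bounds tend to $P(\bx)$ as
$\epsilon \to 0^+$.

If $I = (-\rho,\rho)$, take $\by \in I^m$ and $s$ with
$\max_p |y_p| < s < \rho$. The tuple
\[
\bA := \begin{bmatrix} s \bone & \by \\ \by & s \bone \end{bmatrix}
\]
is positive semidefinite. Apply Proposition~\ref{Pseries}(2) with
$\bB_p = J_2 \be_p$ and $\delta = \rho - s$. The off-diagonal entry of
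$f[\bA(\bt)]$ is $f(\by + \bt)$, so $f$ is real analytic on the open cube
$\by + (0, \rho - s)^m$. Every $\bx \in I^m$ lies in such a cube: choose
$s \in (\max_p |x_p|, \rho)$ and then $\by = \bx - \epsilon \bone$ with
$\epsilon$ small. Hence $f$ is real analytic on $I^m$, and $f = P$ by the
identity theorem.

\step{3}{For $p > m_0$, the only term of $P$ that can involve $x_p$ is
$a_{\be_p} x_p$.}

Let $\bx, \by \in (0,\rho)^m$ differ only in coordinate $p$, and let
\[
\bA := \begin{bmatrix} \bx & \by \\ \by & \bx \end{bmatrix}.
\]
The matrix $A^{(p)}$ has positive trace, so $n_-(A^{(p)}) \leq 1 \leq k_p$,
and the other members of $\bA$ are positive multiples of $J_2$. Thus
$n_-(\bA) \leq \bk$. Fix any $q \in \{1, \ldots, m\}$ and apply
Lemma~\ref{Ldiff} with $r = 1$ and $\bB_1 = \epsilon J_2 \be_q$. Dividing
by $\epsilon$ and letting $\epsilon \to 0^+$, we find that
\[
\begin{bmatrix}
\partial_q P(\bx) & \partial_q P(\by) \\
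\partial_q P(\by) & \partial_q P(\bx)
\end{bmatrix}
\]
is positive semidefinite, so $\partial_q P(\bx) \geq \partial_q P(\by)$.
The roles of $\bx$ and $\by$ may be exchanged, so equality holds. Hence
$\partial_p \partial_q P = 0$ on $(0,\rho)^m$ for every $q$, and
$\partial_p P$ is constant, as claimed.

We now have (3)(a) and (3)(b), with $c_p := a_{\be_p}$ and
$F(x_1, \ldots, x_{m_0}) := P(x_1, \ldots, x_{m_0}, 0, \ldots, 0)$.

\step{4}{The inequality \textup{(3)(c)} holds.}

Pad the $1 \times 1$ tuple $\bA = \epsilon \bone$ as in (\ref{Epad}), with
$\bj = \bk$. This gives the matrices
\[
\wt{A}^{(p)} = \epsilon J_{1 + 2|\bk|} + \bigl( 0 \oplus \epsilon E^{(p)} \bigr),
\]
which have entries in $I$ when $2 \epsilon < \rho$, and
$n_-(\wt{\bA}) = \bk$. Since $E^{(p)} = 0$ for $p \leq m_0$, it follows
from (3)(a) that
\[
f[\wt{\bA}] = T^T \Bigl( f(\epsilon \bone) \oplus
\epsilon \sum_{p > m_0} c_p E^{(p)} \Bigr) T.
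\]
The matrices $E^{(p)}$ occupy disjoint blocks, so
\[
l \geq n_-(f[\wt{\bA}]) =
\bone_{f(\epsilon \bone) < 0} + \sum_{p : c_p > 0} k_p.
\]
As $f(\epsilon \bone) \to F(\bzero)$ when $\epsilon \to 0^+$, taking
$\epsilon$ small gives (3)(c).
\end{proof}

\begin{remark}
Unwinding Step~3 produces explicit counterexamples. If
$A = \left[ \begin{smallmatrix} 1 & 2 \\ 2 & 1 \end{smallmatrix} \right]$
then $J_q \otimes A + \Id_q \otimes J_2$ has exactly one negative
eigenvalue for every $q \geq 1$. Its entrywise square has at least $q - 1$,
because $(A + J_2)^{\circ 2} - A^{\circ 2} =
\left[ \begin{smallmatrix} 3 & 5 \\ 5 & 3 \end{smallmatrix} \right]$ has
the eigenvalue $-2$.
\end{remark}

\section{Transforms of complex Hermitian matrices}\label{S4}

The one new task in the complex setting is to separate the monomials
$\bz^\alpha \overline{\bz}^\beta$ that agree on real arguments. Roots of
unity do this.

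\begin{proof}[Proof of Theorem~\ref{Tcomplex}]
Entrywise conjugation does not change the eigenvalues of a Hermitian
matrix, so (3) implies (1) as before, and (1) implies (2). Suppose (2)
holds, so that $f$ is a $(\bk,l)$-transform by Lemma~\ref{Lpad}.

\step{1}{The function $f$ is real analytic on $I^m \subseteq \R^{2m}$.}

Take $\bw \in I^m$ and $s$ with $\max_p |w_p| < s < \rho$. Apply
Proposition~\ref{Pseries}(2), with $\delta = (\rho - s)/2$, to
\[
\bA := \begin{bmatrix} s \bone & \bw \\ \overline{\bw} & s \bone \end{bmatrix}
\quad \text{and the $2m$ tuples} \quad
J_2 \be_p, \quad \begin{bmatrix} 1 & i \\ -i & 1 \end{bmatrix} \be_p,
\]
all of which are positive semidefinite. The upper-right entry shows that
$f(\bw + \bt + i \bt')$ is real analytic in
$(\bt, \bt') \in (0,\delta)^{2m}$. As before, these open cubes cover
$I^m$.

In particular, near the origin there is an absolutely convergent expansion
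\begin{equation}\label{Ecomplex}
f(\bz) = \sum_{\alpha, \beta \in \Z_+^m}
a_{\alpha,\beta} \, \bz^\alpha \overline{\bz}^\beta.
\end{equation}

\step{2}{We have $a_{\alpha,\beta} \geq 0$ whenever
$\alpha + \beta \neq \bzero$.}

Fix $\alpha$, $\beta$ and an integer $N > 2 |\alpha + \beta|$. Index rows
and columns by the group $G$ of $m$-tuples of $N$th roots of unity, and
put
\[
\bA := \bzero, \qquad
\bB_p := ( \omega_p \overline{\eta_p} )_{\omega, \eta \in G} \, \be_p,
\qquad v := |G|^{-1} ( \omega^{\alpha - \beta} )_{\omega \in G}.
\]
Each $\bB_p$ is positive semidefinite. For small $\bt$, the expansion
(\ref{Ecomplex}) and the orthogonality of characters give
\[
v^* f[\bA(\bt)] v =
\sum_{\alpha' - \beta' \equiv \alpha - \beta \ (\mathrm{mod}\ N)}
a_{\alpha',\beta'} \, \bt^{\alpha' + \beta'}.
\]
A pair in this sum with $\alpha' + \beta' = \alpha + \beta$ satisfies
$2(\alpha' - \alpha) \equiv \bzero \pmod N$, and so equals
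$(\alpha,\beta)$ by the choice of $N$. The coefficient of
$\bt^{\alpha + \beta}$ is therefore $a_{\alpha,\beta}$, and it is
non-negative by Proposition~\ref{Pseries}(1).

\step{3}{Conditions \textup{(3)(a)} and \textup{(3)(b)} hold, and
$F(\bzero)$ is real.}

The restriction of $f$ to $(0,\rho)^m$ is real valued, as $1 \times 1$
matrices show, and Theorem~\ref{Treal} applies to it. It is thus the sum
of a real power series, convergent on $(0,\rho)^m$, in which each $x_p$
with $p > m_0$ appears only through a multiple of $x_p$ itself. By
(\ref{Ecomplex}), the coefficient of $\bx^\gamma$ in this series is
$\sum_{\alpha + \beta = \gamma} a_{\alpha,\beta}$. So $a_{\bzero,\bzero}$
is real and, as Step~2 rules out cancellation, two things follow.

First, the only terms of (\ref{Ecomplex}) that can involve $z_p$ or
$\overline{z_p}$, for $p > m_0$, are $c_p z_p$ and $d_p \overline{z_p}$,
where $c_p := a_{\be_p,\bzero}$ and $d_p := a_{\bzero,\be_p}$. Second,
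(\ref{Ecomplex}) converges absolutely on $I^m$, and so represents $f$
there by Step~1 and the identity theorem. We take $F$ to be the sum of the
remaining terms.

\step{4}{The inequality in \textup{(3)(c)} holds.}

Pad the $1 \times 1$ tuple $\bA = \epsilon \bone$ with $\bj = \bk$, as in
the real case. Now
\[
f[\wt{\bA}] = T^T \Bigl( f(\epsilon \bone) \oplus \epsilon \sum_{p > m_0}
\bigl( c_p E^{(p)} + d_p \overline{E^{(p)}} \bigr) \Bigr) T.
\]
Each block $c_p H + d_p \overline{H}$ has the eigenvalues $-2 c_p$ and
$-2 d_p$, so
\[
l \geq n_-(f[\wt{\bA}]) = \bone_{f(\epsilon \bone) < 0} +
\sum_{p : c_p > 0} k_p + \sum_{p : d_p > 0} k_p.
\]
Taking $\epsilon$ small completes the proof.
\end{proof}

\appendix

\section{Functions of several variables with non-negative differences}
\label{Appendix}

The following result is a form of Bernstein's theorem \cite{Bernstein};
see \cite[Chapter~IV]{Widder} for one variable, and
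\cite[Theorem~8]{Ressel} and \cite[Appendix~A]{BGKP} for several. We
include a direct proof, by the classical device of passing to the limit in
Newton's interpolation formula. As usual,
$\Delta_\bh g(\bt) := g(\bt + \bh) - g(\bt)$.

\begin{theorem}\label{Tbernstein}
Let $g : (0,\delta)^d \to \R$, where $0 < \delta \leq \infty$. Suppose
that $\Delta_{\bh_1} \cdots \Delta_{\bh_r} g(\bt) \geq 0$ whenever it is
defined, for all $r \geq 1$ and $\bh_1, \ldots, \bh_r \in [0,\infty)^d$.
Then $g(\bt) = \sum_\alpha a_\alpha \bt^\alpha$ on $(0,\delta)^d$, with
$a_\alpha \geq 0$ for all $\alpha \neq \bzero$.
\end{theorem}

\begin{proof}
The function $g$ is non-decreasing in each variable. If $0 < 3b < \delta$
and $\bt \in (0,b]^d$ then
\[
g(\bt) \geq 2 g(\bt + b \bone) - g(\bt + 2 b \bone) \geq
2 g(b \bone) - g(3 b \bone).
\]
Hence $g$ is bounded below, and after adding a constant we may assume that
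$g \geq 0$.

For $\epsilon = 2^{-n}$ and $\alpha \in \Z_+^d$, put
\[
a_\alpha(\epsilon) :=
\frac{\Delta_{\epsilon \be_1}^{\alpha_1} \cdots
\Delta_{\epsilon \be_d}^{\alpha_d} g(\epsilon \bone)}
{\alpha! \, \epsilon^{|\alpha|}}
\qquad \text{and} \qquad
w_\alpha(\bt,\epsilon) :=
\prod_{p=1}^d \prod_{j=1}^{\alpha_p} (t_p - j \epsilon)_+,
\]
where $x_+ := \max\{x, 0\}$, and $a_\alpha(\epsilon) := 0$ if the
difference is undefined. Let $\bt \in (0,\delta)^d$ have dyadic rational
coordinates. For large $n$, each $t_p / \epsilon$ is a positive integer,
and expanding
$g(\bt) = \prod_p (1 + \Delta_{\epsilon \be_p})^{t_p/\epsilon - 1}
g(\epsilon \bone)$ gives Newton's formula
\begin{equation}\label{Enewton}
g(\bt) = \sum_\alpha a_\alpha(\epsilon) \, w_\alpha(\bt,\epsilon).
\end{equation}
Every term is non-negative, and
$w_\alpha(\bt,\epsilon) \to \bt^\alpha > 0$ as $n \to \infty$. Each
sequence $\bigl( a_\alpha(2^{-n}) \bigr)_n$ is therefore bounded, and along
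a diagonal subsequence we have $a_\alpha(\epsilon) \to a_\alpha \geq 0$ for
all $\alpha$.

Given a dyadic point $\bt$, choose a dyadic $s < \delta$ with
$\theta := \max_p t_p / s < 1$. Then
$(t_p - j \epsilon)_+ \leq \theta (s - j \epsilon)_+$, so (\ref{Enewton})
at the point $s \bone$ gives, for large $n$,
\[
a_\alpha(\epsilon) \, w_\alpha(\bt,\epsilon) \leq
\theta^{|\alpha|} a_\alpha(\epsilon) \, w_\alpha(s \bone,\epsilon) \leq
\theta^{|\alpha|} g(s \bone) \qquad \text{for all } \alpha.
\]
This bound is summable over $\alpha$. Dominated convergence in
(\ref{Enewton}) yields $g(\bt) = \sum_\alpha a_\alpha \bt^\alpha$ at every
dyadic point. The series consequently converges to a continuous function
on $(0,\delta)^d$, and since $g$ is non-decreasing in each variable, the
two agree everywhere.
\end{proof}

\end{document}
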